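\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[top=1in,bottom=1in,left=1in,right=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Optimal conditions for elliptic systems: a short proof]
{Optimal conditions for $L^\infty$-regularity and a priori estimates
for elliptic systems: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Li Yuxiang's theorems on the boundedness of
$H_0^1$-solutions, $L^1$-solutions and $L^1_\delta$-solutions of
semilinear elliptic systems with two components. The alternate
bootstrap is not needed. We attach one number to each component, its
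order of singularity. One application of the linear estimates to each
equation gives two linear inequalities for these numbers, and under
Li's conditions the inequalities force both to vanish. Applied to a
family of solutions, the same argument gives the a priori estimates.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to prove the $L^\infty$-regularity
theorems and the a priori estimates of Li \cite{L} without
constructing any sequence of exponents. We use only H\"older's
inequality and the $L^m$-$L^k$-estimates for the Laplacian.

Let $\Omega\subset\mathbb{R}^n$ be a bounded domain with smooth
boundary. We study the system
\begin{equation}\label{sys}
 -\Delta u=f(x,u,v),\quad -\Delta v=g(x,u,v)\quad\text{in }\Omega,
 \qquad u=v=0\quad\text{on }\partial\Omega,
\end{equation}
whose model case is $f=u^rv^p$, $g=u^qv^s$. The Carath\'eodory
functions $f,g$ are subject to
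\begin{equation}\label{growth}
\begin{aligned}
 |f|&\leq C_1\big[(1+|u|)^r(1+|v|)^p+(1+|u|)^\gamma\big]+h(x),\\
 |g|&\leq C_1\big[(1+|u|)^q(1+|v|)^s+(1+|v|)^\sigma\big]+h(x),
\end{aligned}
\end{equation}
with $p,q,C_1>0$ and $r,s,\gamma,\sigma\geq0$. The assumption in
\cite{L} has $|u|,|v|$ in place of $1+|u|,1+|v|$, so it implies
\eqref{growth}. The three notions of weak solution are recalled in
Section 2.

\subsection{Optimal conditions for $L^\infty$-regularity}
Put $D=pq-(1-r)(1-s)$. When $D>0$, the scaling exponents
$\alpha=(p+1-s)/D$ and $\beta=(q+1-r)/D$ solve
\begin{equation}\label{ab}
 (r-1)\alpha+p\beta=1,\qquad q\alpha+(s-1)\beta=1.
\end{equation}
Each notion of solution has its own critical exponent $p_c$, which is
one of
\[
 p_S=\frac{n+2}{(n-2)_+},\qquad p_{sg}=\frac{n}{(n-2)_+},\qquad
 p_{BT}=\frac{n+1}{n-1}
\]
(equal to $\infty$ if the denominator vanishes). Li's conditions are
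\begin{equation}\label{cond}
\begin{gathered}
 r,\ s,\ \gamma,\ \sigma,\ \min\{p+r,q+s\}<p_c,\\
 D<(p_c-1)\max\{p+1-s,\ q+1-r\}.
\end{gathered}
\end{equation}
We regard them as void if $p_c=\infty$. For $D>0$ the second line says
that $\max\{\alpha,\beta\}>1/(p_c-1)$.

\begin{thm}[$H_0^1$-solutions]\label{thm:H1}\leavevmode
\begin{enumerate}
\item[(i)] Let \eqref{growth} and \eqref{cond} hold with $p_c=p_S$ and
$h\in L^\theta(\Omega)$, $\theta>n/2$. Then every $H_0^1$-solution of
\eqref{sys} is bounded.
\item[(ii)] Let $n\geq3$, $D>0$ and $0<\alpha,\beta<(n-2)/4$. For
suitable $c_1,c_2>0$, system \eqref{sys} in the unit ball $B_1$ with
\begin{equation}\label{example}
 f=(u+c_1)^r(v+c_2)^p,\qquad g=(u+c_1)^q(v+c_2)^s
\end{equation}
has a positive $H_0^1$-solution with both components unbounded.
\end{enumerate}
\end{thm}

\begin{thm}[$L^1$-solutions]\label{thm:L1}\leavevmode
\begin{enumerate}
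\item[(i)] Let \eqref{growth} and \eqref{cond} hold with $p_c=p_{sg}$
and $h\in L^\theta(\Omega)$, $\theta>n/2$. Then every $L^1$-solution of
\eqref{sys} is bounded.
\item[(ii)] Let $n\geq3$, $D>0$ and $0<\alpha,\beta<(n-2)/2$. For
suitable $c_1,c_2>0$, system \eqref{sys} in $B_1$ with \eqref{example}
has a positive $L^1$-solution with both components unbounded.
\end{enumerate}
\end{thm}

\begin{thm}[$L^1_\delta$-solutions]\label{thm:Ld}\leavevmode
\begin{enumerate}
\item[(i)] Let \eqref{growth} and \eqref{cond} hold with $p_c=p_{BT}$
and $h\in L^\theta_\delta(\Omega)$, $\theta>(n+1)/2$. Then every
$L^1_\delta$-solution of \eqref{sys} is bounded.
\item[(ii)] Let $n\geq2$, $D>0$ and $0<\alpha,\beta<(n-1)/2$. For
suitable nonnegative $a,b\in L^\infty(\Omega)$, system \eqref{sys} with
$f=a(x)u^rv^p$, $g=b(x)u^qv^s$ has a positive $L^1_\delta$-solution
with both components unbounded.
\end{enumerate}
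\end{thm}

These are Theorems 1.1--1.3 of \cite{L}, where $\alpha,\beta>0$ is a
standing assumption. Since parts (i) allow $D\leq0$, they also contain
\cite[Theorem 1.4]{L}.

Let us recall how such results have been proved. The alternate
bootstrap in the spaces $L^k_\delta$ is due to Quittner \& Souplet
\cite{QS}, who obtained the optimal condition for $r=s=0$; its
optimality was shown by Souplet \cite{S}. Li \cite{L} treated products
of powers, and observed that the three notions of solution can be
handled together. His proof first iterates in one equation
\cite[Lemmas 2.5 and 2.6]{L} and then in both. It distinguishes the
cases $p<p_c-1$, $p=p_c-1$ and $p>p_c-1$, and uses arithmetic,
geometric and convergent sequences of exponents, whose parameters are
chosen by perturbation arguments. Li \cite{L2} designed another
bootstrap for three or more components. Kos\'{\i}rov\'a \cite{K}
improved the results of \cite{L} for nonnegative very weak solutions,
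again by an alternate bootstrap.

Here we look only at the best integrability that $u$ and $v$ have. We
measure it by two numbers $\xi,\eta$, normalized so that $|x|^{-2t}$
corresponds to $t$. The definition of solution gives
$\xi,\eta\leq1/(p_c-1)$. If $\xi$ and $\eta$ are positive, then the
fact that they cannot be improved gives \eqref{ab} for $(\xi,\eta)$,
with ``$\geq$'' in place of ``$=$''. Eliminating one unknown
contradicts \eqref{cond}.

Replacing an iteration by an argument about the extremal exponent is a
familiar device, for which we claim no credit. Nor is it new to use the
reciprocal of an integrability threshold as a subadditive quantity:
compare the Arnold multiplicity in \cite{DK}. Our contribution is the
observation that, with one such number for each component, the whole
procedure of \cite{L} reduces to two linear inequalities. We know of no
earlier proof of these theorems along such lines.

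\subsection{Optimal conditions for a priori estimates}
Suppose in addition that
\begin{equation}\label{lower}
 f+g\geq-C_2(u+v)-h_1(x),\qquad u,v\geq0,\ x\in\Omega,
\end{equation}
with $C_2>0$ and $h_1\in L^1_\delta(\Omega)$. The next statement is
\cite[Theorem 1.5]{L}, with the dependence on $h$ and $h_1$ made
explicit.

\begin{thm}\label{thm:apriori}
Assume \eqref{lower} and the hypotheses of Theorem
$\ref{thm:Ld}$~{\rm(i)}. Then every nonnegative $L^1_\delta$-solution
of \eqref{sys} with $\|u\|_{L^1_\delta}+\|v\|_{L^1_\delta}\leq M$
satisfies $\|u\|_\infty+\|v\|_\infty\leq C$. The constant $C$ depends
only on $M,\Omega,p,q,r,s,\gamma,\sigma,\theta,C_1,C_2$ and on bounds
for $\|h\|_{L^\theta_\delta}$ and $\|h_1\|_{L^1_\delta}$.
\end{thm}

The existence theorems in \cite{L} are applications of this estimate,
and we do not revisit them.

Section 2 contains the main argument. Theorems
\ref{thm:H1}--\ref{thm:Ld} are deduced in Section 3, and Theorem
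\ref{thm:apriori} in Section 4.

\section{The Order of Singularity}

Let $\delta(x)=\operatorname{dist}(x,\partial\Omega)$ and
$L^k_\delta(\Omega)=L^k(\Omega;\delta\,dx)$. Consider the linear
problem
\begin{equation}\label{lin}
 -\Delta w=\phi\quad\text{in }\Omega,\qquad
 w=0\quad\text{on }\partial\Omega.
\end{equation}

\begin{defn}
We call $w$ an \emph{$H_0^1$-solution} of \eqref{lin} if
$w\in H_0^1(\Omega)$, $\phi\in H^{-1}(\Omega)$ and
$\int\nabla w\cdot\nabla\varphi=\int\phi\varphi$ for all
$\varphi\in H_0^1(\Omega)$. We call $w$ an
\emph{$L^1_\delta$-solution} if $w\in L^1(\Omega)$,
$\phi\in L^1_\delta(\Omega)$ and $-\int w\Delta\varphi=\int\phi\varphi$
for all $\varphi\in C^2(\overline\Omega)$ vanishing on
$\partial\Omega$. It is an \emph{$L^1$-solution} if moreover
$\phi\in L^1(\Omega)$. A pair $(u,v)$ solves \eqref{sys} in one of these
senses if $u$ and $v$ solve \eqref{lin} in that sense with data
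$f(\cdot,u,v)$ and $g(\cdot,u,v)$.
\end{defn}

For $\phi\in L^1_\delta(\Omega)$ there is exactly one
$L^1_\delta$-solution, and it is nonnegative if $\phi$ is
\cite[Lemma 1]{BCMR}. Integration by parts shows that an
$H_0^1$-solution with $\phi\in L^1(\Omega)$ is an $L^1$-solution.

Fix one of the three notions, and choose a finite measure $\mu$ and
numbers $N,p_c,k_c$ according to the table.
\[
\begin{array}{c|cccc}
 \text{solution} & d\mu & N & p_c & k_c\\ \hline
 H_0^1 & dx & \max\{n,2\} & p_S & p_S+1\\
 L^1 & dx & \max\{n,2\} & p_{sg} & p_{sg}\\
 L^1_\delta & \delta\,dx & n+1 & p_{BT} & p_{BT}
\end{array}
\]
In each row, with the convention $1/\infty=0$,
\begin{equation}\label{tau}
 \tau:=\frac1{p_c-1}=\frac{N}{2k_c}\leq\frac N2-1.
\end{equation}
Write $\|w\|_k=(\int|w|^k\,d\mu)^{1/k}$ for $0<k<\infty$. We need the
following standard estimates. For $d\mu=dx$ see
\cite[Proposition 47.5]{QS2}; for $d\mu=\delta\,dx$ see \cite{FSW},
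also \cite{QS,QS2}.

\begin{prop}\label{prop:lin}
Let $1\leq m\leq k\leq\infty$ and $1/m-1/k<2/N$. If $w$ solves
\eqref{lin} and $\phi\in L^m(\mu)$, then
$\|w\|_k\leq C(\Omega,m,k)\|\phi\|_m$.
\end{prop}

All the positive results follow from the next theorem, which contains
\cite[Theorems 2.4 and 2.7]{L}.

\begin{thm}\label{thm:main}
Assume \eqref{growth} and \eqref{cond}, with $\|h\|_\theta\leq M_0$ for
some $\theta>N/2$. Let $(u,v)$ be a solution of \eqref{sys} such that
\begin{equation}\label{start}
 \|u\|_k+\|v\|_k\leq M_1(k)<\infty\qquad\text{for all }1\leq k<k_c.
\end{equation}
Then $\|u\|_\infty+\|v\|_\infty\leq C$, where $C$ depends only on
$\Omega,p,q,r,s,\gamma,\sigma,\theta,C_1,M_0$ and the function $M_1$.
\end{thm}

To get a uniform constant we work with families $w=(w_i)_{i\in I}$ of
measurable functions. Operations and inequalities are understood member
by member, and $\|w\|_k$ means $\sup_i\|w_i\|_k$. A reader interested
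only in regularity may take $I$ to be a single point. Define the
\emph{order} of $w$ by
\[
 \ord w=\inf\{t>0:\ \|w\|_{N/(2t)}<\infty\}.
\]
As $\mu$ is finite, constants have order $0$, and
$\|w\|_{N/(2t)}<\infty$ for every $t>\ord w$.

\begin{lem}\label{lem}
Let $w,z$ be families of finite order.
\begin{enumerate}
\item[(a)] If $|\phi|\leq C(|w|+|z|)$, then
$\ord\phi\leq\max\{\ord w,\ord z\}$. For $a,b\geq0$ we have
$\ord(|w|^a|z|^b)\leq a\ord w+b\ord z$.
\item[(b)] Let $w$ solve \eqref{lin}. If $\ord\phi<1$, then
$\|w\|_\infty<\infty$.
\item[(c)] Let $w$ solve \eqref{lin}. If $0<\ord w\leq N/2-1$, then
$\ord\phi\geq\ord w+1$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The first claim is clear. The second is H\"older's inequality
$\||w|^a|z|^b\|_k\leq\|w\|_l^a\|z\|_m^b$ with $1/k=a/l+b/m$, which is
valid for all positive $k,l,m$.

(b) We have $\|\phi\|_m<\infty$ for some $m>N/2\geq1$. Apply
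Proposition \ref{prop:lin} with $k=\infty$.

(c) Otherwise there is $t$ with $0<t<\ord w$ and $\ord\phi<t+1$. Pick
$t'$ with $\max\{t,\ord\phi\}<t'<t+1$, and put $m=N/(2t')$,
$k=N/(2t)$. Then $\|\phi\|_m<\infty$, $1<m<k$ and $1/m-1/k<2/N$.
Proposition \ref{prop:lin} gives $\|w\|_k<\infty$, which contradicts
$t<\ord w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix the data on which $C$ may depend, and let $I$ be the set of all
$(f,g,h,u,v)$ satisfying the hypotheses with these data. Regard $u,v,h$
and the compositions $f=f(\cdot,u,v)$, $g=g(\cdot,u,v)$ as families
indexed by $I$. The theorem then says that $\|u\|_\infty$ and
$\|v\|_\infty$ are finite.

Put $\xi=\ord u$ and $\eta=\ord v$. By \eqref{start} and \eqref{tau},
we have $0\leq\xi,\eta\leq\tau\leq N/2-1$. Also $\ord h<1$, and Lemma
\ref{lem}~(a) gives
\begin{equation}\label{ordfg}
 \ord f\leq\max\{r\xi+p\eta,\ \gamma\xi,\ \ord h\},\qquad
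 \ord g\leq\max\{q\xi+s\eta,\ \sigma\eta,\ \ord h\}.
\end{equation}
By Lemma \ref{lem}~(b), it suffices to show that $\xi=\eta=0$. We may
therefore assume $\tau>0$, that is, $p_c<\infty$.

If $\xi>0$, then $\ord f\geq\xi+1$ by Lemma \ref{lem}~(c). Since
$\gamma\xi<p_c\xi\leq\xi+1$ and $\ord h<1$, only the first term in the
bound \eqref{ordfg} can be this large. The same reasoning applies to
$g$. Hence
\begin{align}
 \xi>0\quad&\Longrightarrow\quad(r-1)\xi+p\eta\geq1,\label{A}\\
 \eta>0\quad&\Longrightarrow\quad q\xi+(s-1)\eta\geq1.\label{B}
\end{align}

Exchanging the two equations if necessary, assume $p+r\leq q+s$. Then
\eqref{cond} gives
\begin{equation}\label{reduced}
 (p+r-1)\tau<1,\qquad D\tau<q+1-r.
\end{equation}
Suppose that $\xi>0$. If $r\geq1$, then \eqref{A} gives
$(p+r-1)\tau\geq1$, contrary to \eqref{reduced}. So $r<1$, and
\eqref{A} forces $\eta>0$. Adding $q$ times the inequality in \eqref{A}
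to $1-r$ times the one in \eqref{B}, we get
\[
 D\eta\geq q+1-r>0.
\]
Thus $D>0$ and $D\tau\geq q+1-r$, again contrary to \eqref{reduced}.
Hence $\xi=0$. If now $\eta>0$, then \eqref{B} gives
$s\eta\geq\eta+1\geq p_c\eta$, contrary to $s<p_c$. Hence $\eta=0$.
\end{proof}

\section{$L^\infty$-regularity}

\begin{proof}[Proof of Theorems \ref{thm:H1}--\ref{thm:Ld} {\rm(i)}]
For $n=1$, all $H_0^1$-solutions and $L^1$-solutions are bounded,
because $H_0^1\subset L^\infty$ and the Green function is bounded. In
all other cases $\theta>N/2$, and by Theorem \ref{thm:main} we need only
know that $u,v\in L^k(\mu)$ for $1\leq k<k_c$. For $H_0^1$-solutions
this is the Sobolev imbedding. For the other two notions it is
Proposition \ref{prop:lin} with $m=1$.
\end{proof}

Parts (ii) do not involve the bootstrap, and we include them for
completeness. The radial examples are those of \cite{L}. The boundary
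example follows \cite{S,L}, except that we replace their cone by a
sequence of balls, so that the lower bound comes from the maximum
principle.

\begin{proof}[Proof of Theorems \ref{thm:H1} and \ref{thm:L1} {\rm(ii)}]
Let $0<\alpha,\beta<(n-2)/2$. Choose $c_1,c_2>0$ with
\[
 c_1^{r-1}c_2^p=2\alpha(n-2-2\alpha),\qquad
 c_1^qc_2^{s-1}=2\beta(n-2-2\beta);
\]
this is a linear system for $\log c_1,\log c_2$ with determinant
$-D\neq0$. By \eqref{ab}, the functions
\[
 u=c_1(|x|^{-2\alpha}-1),\qquad v=c_2(|x|^{-2\beta}-1)
\]
satisfy \eqref{sys}, \eqref{example} in $B_1\setminus\{0\}$. They
belong to $W^{2,1}(B_1)$, so they form an $L^1$-solution. If
$\alpha,\beta<(n-2)/4$, then also $u,v\in H_0^1(B_1)$ and
$f,g\in L^{2n/(n+2)}(B_1)\subset H^{-1}(B_1)$, so they form an
$H_0^1$-solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Ld} {\rm(ii)}]
Choose coordinates so that $0\in\partial\Omega$ and
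$B(Re,R)\subset\Omega$ for some $R>0$ and some unit vector $e$. For
$j\geq1$ put $\rho_j=4^{-j}R$, $x_j=2\rho_je$ and $E_j=B(x_j,\rho_j)$.
The balls $E_j$ are disjoint, $B(x_j,2\rho_j)\subset\Omega$, and
$\delta\leq3\rho_j$ on $E_j$. Since $\alpha,\beta<(n-1)/2$, the
functions
\[
 \phi=\sum_j\rho_j^{-2\alpha-2}\mathbf 1_{E_j},\qquad
 \psi=\sum_j\rho_j^{-2\beta-2}\mathbf 1_{E_j}
\]
belong to $L^1_\delta(\Omega)$. Let $u,v>0$ be the
$L^1_\delta$-solutions of \eqref{lin} with data $\phi,\psi$.

Let $W$ solve $-\Delta W=\mathbf 1_{B(0,1)}$ in $B(0,2)$ with zero
boundary values, and put $c=\inf_{B(0,1)}W>0$. The function $u$
dominates the solution of \eqref{lin} whose datum is the $j$-th term of
$\phi$. By the maximum principle, that solution dominates
$\rho_j^{-2\alpha}W((x-x_j)/\rho_j)$ in $B(x_j,2\rho_j)$. Arguing in
the same way for $v$, we find
\[
 u\geq c\rho_j^{-2\alpha},\qquad v\geq c\rho_j^{-2\beta}
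 \qquad\text{on }E_j.
\]
So $u$ and $v$ are unbounded, and \eqref{ab} gives
$u^rv^p\geq c^{r+p}\phi$ and $u^qv^s\geq c^{q+s}\psi$ in $\Omega$. Take
$a=\phi/(u^rv^p)$ and $b=\psi/(u^qv^s)$.
\end{proof}

\section{A priori estimates of $L^1_\delta$-solutions}

It remains to deduce \eqref{start} from a bound in $L^1_\delta$. As in
\cite{QS,L}, we test with the first Dirichlet eigenfunction
$\varphi_1>0$ of $-\Delta$, which is comparable to $\delta$. Its
eigenvalue is denoted by $\lambda_1$.

\begin{proof}[Proof of Theorem \ref{thm:apriori}]
The sum $w=u+v$ solves \eqref{lin} with
$\phi=f(\cdot,u,v)+g(\cdot,u,v)$. Hence
$\int\phi\varphi_1=\lambda_1\int w\varphi_1$. By \eqref{lower}, the
negative part of $\phi$ satisfies $\phi_-\leq C_2w+|h_1|$. Therefore
\[
 \int_\Omega|\phi|\varphi_1
 =\int_\Omega\phi\varphi_1+2\int_\Omega\phi_-\varphi_1
 \leq(\lambda_1+2C_2)\int_\Omega w\varphi_1
   +2\int_\Omega|h_1|\varphi_1 .
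\]
Proposition \ref{prop:lin} with $m=1$ now yields
\[
 \|w\|_{L^k_\delta}\leq C(\Omega,k,C_2)\big(M+\|h_1\|_{L^1_\delta}\big),
 \qquad 1\leq k<p_{BT}.
\]
Since $0\leq u,v\leq w$, this gives \eqref{start}, and Theorem
\ref{thm:main} applies.
\end{proof}

\begin{rem}
The proof of \cite[Proposition 4.1]{L} estimates $|f|+|g|$, whereas
\eqref{lower} controls only the negative part of $f+g$. Working with
$u+v$ avoids this point, because Theorem \ref{thm:main} needs no
initial bound on $f$ and $g$ separately.
\end{rem}

\end{document}
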